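\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\zt}{\tilde{\bm z}}
\newcommand{\pit}{\tilde{\bm\pi}}
\newcommand{\inapp}{\noindent\textit{Proof:} In Appendix~\ref{sec:proofs}.\qed\medskip}

\title{\textbf{Where Do Dynamic Shadow Prices Come From?\\
A Short Proof of the Afriat Conditions for Habits over Characteristics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Habit formation over product attributes can be tested with a theorem of \citet{auer}: purchases maximise a concave, discounted, quasilinear utility exactly when the attributes have cyclically monotone shadow prices that account for the prices of goods. The existing proof passes through nonsmooth first-order conditions and Afriat's theorem. I give a proof of about a page that invokes neither and quotes no other theorem. It prices free gifts of attributes, and one identity then serves both implications. I also show that local non-satiation in the theorem must be understood to include the outside good. An eight-period dataset with positive prices passes the test, yet forces the felicity function to have a bliss point.
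\end{abstract}

\section{Introduction}

A household that buys a sweet cereal acquires sugar today and a habit tomorrow. An analyst who wants to value sugar must divide the one observed price between these two effects. \citet[Theorem~2.1]{auer} determines when such a division is compatible with utility maximisation. There must be shadow prices for current and lagged characteristics that are cyclically monotone, reproduce the price of each good bought, and value no good above its price.

This paper asks how little is needed to prove that theorem. The original argument has two layers. A lemma converts optimality into first-order conditions, using a Lagrangian, a chain rule and the Karush--Kuhn--Tucker conditions. Since utility may have kinks, this step rests on the sum and chain rules for superdifferentials \citep[Theorems~23.8 and~23.9]{rock70}. The second layer quotes the equivalence of cyclical monotonicity with the Afriat inequalities, applies Afriat's theorem, and returns through the lemma.

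My first contribution is a proof that dispenses with this machinery. I offer the consumer a free gift of characteristics at each date. With gifts, what she consumes can vary independently of what she buys, so the technology and the lag no longer tie the variables together. One identity then shows that a linear bound on her gain from gifts splits into a separate inequality for each date and each good. For necessity, the bound is found one coordinate at a time, by choosing a number between a bid and an ask. For sufficiency, an explicit utility function satisfies the bound, and the gift is set to zero. Nothing is differentiated, and kinks and the last period need no separate treatment. The only existence principle used is that a non-empty set of real numbers that is bounded above has a supremum.

My second contribution concerns the wording of the theorem. \citet{auer} lists local non-satiation among the properties of the felicity function $u$. If it refers to the consumer's period utility $u+y$, where $y$ is the outside good, the theorem is true and I prove it with no added hypothesis. If it is required of $u$ alone, my proof of necessity still applies, but sufficiency is false, even with one good and strictly positive prices and quantities. I give a counterexample. The felicity constructed here is itself locally non-satiated whenever the one in the original proof is.

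Section~\ref{sec:model} sets out the model, the theorem and the counterexample. Section~\ref{sec:cor} recovers two further results of \citet{auer}, and Section~\ref{sec:conc} concludes. Appendix~\ref{sec:proofs} contains the proofs.

\medskip\noindent\textbf{Related work.} The model and the theorem are due to \citet{auer}, whose proof is the only earlier one I know. The theorem combines the characteristics test of \citet{bbc} with the habits test of \citet{crawford}, both in the tradition of \citet{afriat}. For goods without habits, the role of cyclical monotonicity was established by \citet{browning} and \citet{bc}; \citet{lpq} give a recent unified treatment. In that case the supporting prices are observed, whereas here their existence has to be proved.

The techniques are classical. Obtaining multipliers as the prices of a perturbation is the approach to duality of \citet{gale} and \citet[Sections~29--30]{rock70}, and \citet{weitzman} constructs supporting prices inductively for concave intertemporal problems. The coordinate step in Lemma~\ref{lem:exist} is the one-dimensional step in the proof of the Hahn--Banach theorem, which goes back to \citet{helly}. The utility function is the chain construction of \citet{rock66}; see also \citet[Theorem~24.8]{rock70}. I prove these steps in full and claim no credit for them. What I add is their arrangement around one identity, together with the counterexample.

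\section{Model}\label{sec:model}

The setting is that of \citet{auer}. At dates $t=1,\dots,T$ a consumer buys $\bm x_t\in\R^K_+$ at present-value prices $\bm\rho_t\in\R^K_+$. The initial bundle $\bm x_0$ is given. A $J\times K$ matrix $\bm A$ converts goods into characteristics. Its last $J_2$ rows form the matrix $\bm A^a$ and describe the habit-forming characteristics.

A \emph{plan} is a list $\bm\xi=(\bm\xi_1,\dots,\bm\xi_T)$ of bundles in $\R^K_+$, with the convention $\bm\xi_0=\bm x_0$. At date $t$ it delivers the current and lagged characteristics
\[
\zt_t(\bm\xi):=\begin{pmatrix}\bm A\bm\xi_t\\ \bm A^a\bm\xi_{t-1}\end{pmatrix}\in\R^{J+J_2}.
\]
For the observed plan $\bm x$, write $\zt_t:=\zt_t(\bm x)$. Given a felicity function $u:\R^{J+J_2}\to\R$, a discount factor $\beta\in(0,1]$ and wealth $W$, the consumer solves
\begin{equation}\label{eq:problem}
\max_{\bm\xi,\,y}\ \sum_t\beta^{t-1}\big(u(\zt_t(\bm\xi))+y_t\big)
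\quad\text{s.t.}\quad
\sum_t\bm\rho_t'\bm\xi_t+\sum_t\beta^{t-1}y_t=W.
\end{equation}
Sums over $t$ run from $1$ to $T$. Eliminating the outside good $y$, she maximises $\sum_t\beta^{t-1}u(\zt_t(\bm\xi))-\sum_t\bm\rho_t'\bm\xi_t$ over all plans.\footnote{As in the original formulation, $y_t$ has no sign restriction. Requiring $y_t\ge0$ changes nothing if $W$ exceeds observed spending on goods, because a local maximum of a concave function is global.}

\subsection{Consistency}

\begin{definition}[\textbf{Consistency}]\label{def:cons}
Call the data \emph{consistent} for $\bm A$ if $\bm x$ is optimal in \eqref{eq:problem} for some $\beta\in(0,1]$ and some concave, superdifferentiable $u$ for which period utility $u+y$ is locally non-satiated.
\end{definition}

The last requirement always holds, since $y$ can be raised. Section~\ref{sec:lns} explains why it cannot be placed on $u$ alone.

By \emph{shadow prices} I mean any vectors $\bm\pi_t^0\in\R^J$ and $\bm\pi_t^1\in\R^{J_2}$, $t=1,\dots,T$. Set $\bm\pi^1_{T+1}:=\bm 0$ and
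\[
\pit_t:=\frac1{\beta^{t-1}}\begin{pmatrix}\bm\pi^0_t\\ \bm\pi^1_t\end{pmatrix},
\qquad
\bm q_t:=\bm A'\bm\pi_t^0+(\bm A^a)'\bm\pi^1_{t+1}.
\]
Thus $q_t^k$ is the shadow value of what a unit of good $k$ bought at $t$ delivers at $t$ and $t+1$.

\subsection{Willingness to pay for gifts}

Fix $u$ and $\beta$. A \emph{gift} is a list $\bm h=(\bm h_1,\dots,\bm h_T)$ of vectors in $\R^{J+J_2}$, with entries of either sign. If the consumer receives $\bm h$ and switches from $\bm x$ to $\bm\xi$, she gains
\[
G(\bm\xi,\bm h):=\sum_t\beta^{t-1}\big[u(\zt_t(\bm\xi)+\bm h_t)-u(\zt_t)\big]-\sum_t\bm\rho_t'(\bm\xi_t-\bm x_t).
\]
The observed plan is optimal exactly when $G(\bm\xi,\bm 0)\le0$ for every plan. The proof turns on the stronger statement that no gift is worth more to her than its shadow value:
\begin{equation}\label{G}\tag{G}
G(\bm\xi,\bm h)\le\sum_t\beta^{t-1}\pit_t'\bm h_t\qquad\text{for all plans $\bm\xi$ and gifts $\bm h$.}
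\end{equation}

\begin{mdframed}
\begin{lemma}[\textbf{Splitting the Bound}]\label{lem:split}
For any $u$, $\beta$ and shadow prices, \eqref{G} holds if and only if, at every date $t$,
\begin{align}
u(\bm w)&\le u(\zt_t)+\pit_t'(\bm w-\zt_t)&&\text{for all }\bm w\in\R^{J+J_2},\label{S}\tag{S}\\
\rho_t^k&\ge q_t^k&&\text{for all $k$, with equality if }x_t^k>0.\label{P}\tag{P}
\end{align}
\end{lemma}
\end{mdframed}
\inapp

\begin{mdframed}
\begin{lemma}[\textbf{Pricing Gifts}]\label{lem:exist}
If $u$ is concave and $\bm x$ is optimal, then some shadow prices satisfy \eqref{G}.
\end{lemma}
\end{mdframed}
\inapp

The second lemma has a simple reading. Suppose the consumer would pay more per gram for extra sugar than she would demand per gram for giving some up. Mixing the two trades would make her better off with no net gift, contrary to optimality. Some price therefore lies between all her bids and all her asks. Let her trade sugar at that price, and repeat the argument for the next characteristic.

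\subsection{Afriat conditions for habits-over-characteristics}

The main result is Theorem~2.1 of \citet{auer}.

\begin{mdframed}
\begin{theorem}\label{thm:main}
For any data and any technology $\bm A$, statements (A) and (B) are equivalent.
\begin{itemize}
\item[(A)] The data are consistent for $\bm A$.
\item[(B)] Some $\beta\in(0,1]$ and some shadow prices satisfy
\begin{align}
&\sum_{m=1}^M\pit_{t_m}'(\zt_{t_{m+1}}-\zt_{t_m})\ge0
&&\forall\,M\ge2,\ \forall\,t_1,\dots,t_M,\ t_{M+1}=t_1,\label{B1}\tag{B1}\\
&\rho_t^k\ge q_t^k&&\forall\,k,t,\label{B2}\tag{B2}\\
&\rho_t^k=q_t^k&&\forall\,k,t\text{ with }x_t^k>0.\label{B3}\tag{B3}
\end{align}
\end{itemize}
\end{theorem}
\end{mdframed}
\inapp

\citet{auer} calls \eqref{B1} the behavioural restriction and \eqref{B2}--\eqref{B3} the structural ones. They are the two halves of \eqref{G}. The structural restrictions are \eqref{P}, and the behavioural restriction is what remains of \eqref{S} once the unknown function $u$ is eliminated.

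\subsection{Local non-satiation}\label{sec:lns}

Suppose now that $u$ itself is required to be locally non-satiated. This strengthens (A), so (A) still implies (B). The converse holds under a further condition but fails in general.

\begin{mdframed}
\begin{proposition}\label{prop:lns}\leavevmode
\begin{itemize}
\item[(i)] If (B) holds and some vector $\bm d$ has $\pit_t'\bm d>0$ for every $t$, then (A) holds with a locally non-satiated $u$.
\item[(ii)] Let $K=J=J_2=1$, $\bm A=\bm A^a=1$, $T=8$, $x_0=1$, and
\[
\begin{array}{c|cccccccc}
t&1&2&3&4&5&6&7&8\\ \hline
x_t&1&1&3&1&2&2&1&2\\
\rho_t&2&2&2&2&1&1&2&1
\end{array}
\]
These data satisfy (B). Yet every concave $u$ that makes $\bm x$ optimal for some $\beta\in(0,1]$ has a global maximum at $\zt_6=(2,2)'$.
\end{itemize}
\end{proposition}
\end{mdframed}
\inapp

Part (i) applies, for instance, when one characteristic has a positive shadow price at all dates. It covers every case in which the function built in the original proof is locally non-satiated. That function has the form $\min_t\{\alpha_t+\pit_t'\bm w\}$. If it is bounded above, it attains its maximum, as any feasible and bounded linear programme does. If it is unbounded above, it exceeds $\max_t\alpha_t$ at some point $\bm d$, and then $\pit_t'\bm d>0$ for all $t$. Part (ii) shows that no other construction can deliver a non-satiated $u$ for all data satisfying (B).

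\section{Corollaries and nesting results}\label{sec:cor}

The first-order conditions from which the original proof starts are a by-product of the two lemmas. The missing-price test of \citet[Theorem~2.2]{auer} follows as well.

\begin{mdframed}
\begin{corollary}\label{cor}\leavevmode
\begin{itemize}
\item[(i)] Given $\beta$ and a concave $u$, the plan $\bm x$ is optimal if and only if some shadow prices satisfy \eqref{S} and \eqref{P}.
\item[(ii)] Suppose $\rho_t^k$ is observed only when $x_t^k>0$. Some non-negative values of the missing prices make the data consistent if and only if some $\beta\in(0,1]$ and shadow prices satisfy \eqref{B1} and \eqref{B3}.
\end{itemize}
\end{corollary}
\end{mdframed}
\inapp

No rank or sign condition on $\bm A$ is used anywhere. The same proof therefore covers habits over goods ($\bm A=\bm I$) and time-separable preferences over characteristics ($J_2=0$), the special cases that \citet{auer} connects to \citet{crawford} and \citet{bbc}.

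\section{Conclusion}\label{sec:conc}

The shadow prices in the dynamic hedonic test are the prices at which the consumer would decline to trade characteristics directly. Writing this as one inequality, and splitting it by date and by good, gives both directions of the theorem without superdifferential calculus or an appeal to Afriat's theorem. Passing the test guarantees a concave felicity function, but it does not rule out satiation in characteristics.

\appendix
\section{Proofs}\label{sec:proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:split}.}
Since $\bm\xi_0=\bm x_0$ and $\bm\pi^1_{T+1}=\bm 0$, collecting the terms in each $\bm\xi_t-\bm x_t$ gives
\[
\sum_t\beta^{t-1}\pit_t'\big(\zt_t(\bm\xi)-\zt_t\big)=\sum_t\bm q_t'(\bm\xi_t-\bm x_t).
\]
Hence, with $\bm w_t:=\zt_t(\bm\xi)+\bm h_t$,
\begin{multline*}
\sum_t\beta^{t-1}\pit_t'\bm h_t-G(\bm\xi,\bm h)\\
=\sum_t\beta^{t-1}\big[u(\zt_t)+\pit_t'(\bm w_t-\zt_t)-u(\bm w_t)\big]
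+\sum_{t,k}(\rho_t^k-q_t^k)(\xi_t^k-x_t^k).
\end{multline*}
Gifts are arbitrary, so the variables $\bm w_t\in\R^{J+J_2}$ and $\xi_t^k\ge0$ range independently. Each summand on the right depends on its own variable and vanishes at the observed value, $\zt_t$ or $x_t^k$. The total is therefore always non-negative if and only if each summand is. For the first sum this is \eqref{S}. For the second it is \eqref{P}, because $\xi_t^k$ can always be raised above $x_t^k$ and can be lowered exactly when $x_t^k>0$.\qed

\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:exist}.}
List the scalar entries of $\bm h$ as $h^1,\dots,h^N$. It suffices to find numbers $p_1,\dots,p_N$ with $G\le\sum_jp_jh^j$ and take them as the corresponding entries of the vectors $\beta^{t-1}\pit_t$. Suppose $p_1,\dots,p_{i-1}$ have been chosen so that the concave function
\[
g(\bm\xi,\bm h):=G(\bm\xi,\bm h)-\sum_{j<i}p_jh^j
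\]
is non-positive whenever $h^j=0$ for all $j\ge i$. For $i=1$ this is the optimality of $\bm x$.

Consider the pairs $(\bm\xi,\bm h)$ with $h^j=0$ for all $j>i$. Let $v$ be any such pair with $h^i=r>0$, and $\bar v$ any with $h^i=-s<0$. The mixture $(sv+r\bar v)/(r+s)$ has $h^i=0$, so concavity gives $sg(v)+rg(\bar v)\le0$, that is,
\[
\frac{g(v)}{r}\le\frac{g(\bar v)}{-s}.
\]
Let $p_i$ be the supremum of the left side over all $v$. It is finite and at most every value of the right side. Thus $g\le p_ih^i$ on the pairs considered, whether $h^i$ is positive, negative or zero. This is the hypothesis for $i+1$, and step $N$ yields \eqref{G}.\qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}

\smallskip\noindent
$(A)\Rightarrow(B)$: By Lemmas~\ref{lem:exist} and~\ref{lem:split}, some shadow prices satisfy \eqref{S} and \eqref{P}. Condition \eqref{P} is \eqref{B2}--\eqref{B3}. Put $t=t_m$ and $\bm w=\zt_{t_{m+1}}$ in \eqref{S} and sum over $m$. The values of $u$ cancel, leaving \eqref{B1}.

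\smallskip\noindent
$(B)\Rightarrow(A)$: Define
\begin{equation}\label{eq:u}
u(\bm w):=\min\Big\{\sum_{m=1}^{M-1}\pit_{t_m}'(\zt_{t_{m+1}}-\zt_{t_m})+\pit_{t_M}'(\bm w-\zt_{t_M})\Big\},
\end{equation}
where the minimum is over all lists of dates $t_1,\dots,t_M$ with $M\ge1$. If $t_i=t_j$ with $i<j$, deleting $t_i,\dots,t_{j-1}$ removes a cycle sum, which is non-negative by \eqref{B1} (and zero if $j=i+1$). Only lists without repetition therefore matter. As a minimum of finitely many affine functions, $u$ is finite, concave and superdifferentiable.

Append $t$ to a list that attains $u(\zt_t)$. The value of the new list at $\bm w$ is $u(\zt_t)+\pit_t'(\bm w-\zt_t)$, which proves \eqref{S}. Since \eqref{P} is assumed, Lemma~\ref{lem:split} gives \eqref{G}. At $\bm h=\bm 0$ this says that $\bm x$ is optimal.\qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:lns}.}

\smallskip\noindent
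(i) Every affine function in \eqref{eq:u} has some $\pit_t$ as its slope. Hence, for all $\bm w$ and $\varepsilon>0$,
\[
u(\bm w+\varepsilon\bm d)\ge u(\bm w)+\varepsilon\min_t\pit_t'\bm d>u(\bm w).
\]

\noindent
(ii) The bundles $\zt_t'=(x_t,x_{t-1})$ are, in order,
\[
(1,1),\ (1,1),\ (3,1),\ (1,3),\ (2,1),\ (2,2),\ (1,2),\ (2,1).
\]
Take $\beta=1$, $\pit_6=(0,0)'$ and $\pit_t=(1,1)'$ for $t\ne6$. Then $q_t=\rho_t$ at every date, and \eqref{S} holds for $u(w^1,w^2)=\min\{w^1+w^2,4\}$. Summing \eqref{S} around cycles gives \eqref{B1}, so (B) holds.

Now let $\bm x$ be optimal for an arbitrary concave $u$ and $\beta\in(0,1]$. The two lemmas give vectors $\pit_t=(c_t,\ell_t)'$ that satisfy \eqref{S} for this $u$, and
\begin{equation}\label{eq:ex}
c_t+\beta\ell_{t+1}=\beta^{1-t}\rho_t\quad(t=1,\dots,8),\qquad \ell_9=0.
\end{equation}
Adding \eqref{S} at two dates gives $(\pit_s-\pit_t)'(\zt_s-\zt_t)\le0$. For bundles that share a coordinate, this yields
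\[
c_1\ge c_5\ge c_3,\qquad c_1\ge c_8\ge c_3,\qquad \ell_2\ge\ell_7\ge\ell_4.
\]
By \eqref{eq:ex} at $t=1$ and $t=3$,
\[
2=c_1+\beta\ell_2\ge c_3+\beta\ell_4=2\beta^{-2}\ge2.
\]
So $\beta=1$, $c_1=c_3$ and $\ell_2=\ell_4$. Now \eqref{eq:ex} at $t=8$ gives $c_1=c_5=c_8=1$, and at $t=1$ it gives $\ell_7=\ell_2=1$. At $t=5$ and $t=6$ it then gives $\ell_6=0$ and $c_6=0$. Thus $\pit_6=\bm 0$, and \eqref{S} says that $u(\bm w)\le u(\zt_6)$ for all $\bm w$.\qed

\bigskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
(i) Combine Lemmas~\ref{lem:split} and~\ref{lem:exist} with the fact that \eqref{G} at $\bm h=\bm 0$ is optimality. (ii) Necessity follows from Theorem~\ref{thm:main}. For sufficiency, set each missing price equal to $\max\{q_t^k,0\}$. Then \eqref{B2} holds too, and Theorem~\ref{thm:main} applies.\qed

\end{document}
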